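\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\stm}[2]{\par\bigskip\noindent{\bf #1: }{\it #2}\par\medskip}
\newcommand{\pf}{\par\noindent{\it Proof. }}
\newcommand{\fin}{$\clubsuit$\par\medskip}
\newcommand{\rems}{\par\medskip\noindent{\bf Remarks:}\par}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bu}{{\bf u}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cT}{{\cal T}}
\newcommand{\ff}{\mathfrak f}

\begin{document}

\begin{center}
{\Large\bf On the non-commutative Riemannian geometry\\ of isolated gravitating systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1cm
\begin{center}{\bf Abstract}\end{center}

Linear connections based on a generalized permutation are studied on arbitrary formal deformations of the differential forms of a manifold. It is shown that the curvature of their commutative limit is a polynomial of degree at most two along the geodesics determined by the deformation. As a consequence, Minkowski space is the only isolated system obeying the dominant energy condition which has a deformation of Moyal type at spatial infinity. For central metrics, the deformations of a non-radiating system of non-zero mass are determined near infinity, to first order and under a boundedness assumption. Either they are twists by two commuting Killing fields, or the system is spherically symmetric and its spheres become Podle\'s spheres. A rotating Kerr black hole admits, even locally, only the Poisson structures $c\,\partial_t\wedge\partial_\varphi$.

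\section{Introduction}

Non-commuting coordinates have long been proposed as a description of space-time at short distances \cite{dfr,mad}. A theory of gravity in this setting needs linear connections, and a definition which makes sense for any differential calculus was given in \cite{mou,dvm}. It is now the basis of quantum Riemannian geometry \cite{bmbook}. Georgelin, Madore, Masson and Mourad \cite{gmmm} applied it to $GL_q(n)$, which they took as a model for gravitational theories on quantum spaces. They found that the generalized permutation fixes the connection, and the commutative limits which they obtained form a small family of invariant connections on $GL(n)$.

Our purpose is to find out which gravitational fields of isolated systems, such as stars and black holes, are commutative limits of this kind. We impose no covariance and no ansatz for the algebra. We do require the calculus to be associative and to have the classical dimension.

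The closest earlier work is that of Hawkins \cite{haw1,haw2}, who described the limit of a deformation by a flat contravariant connection. On a compact Riemannian manifold, with a central metric and a condition on the volume form, he showed that the Poisson tensor is locally built from commuting Killing fields. Without the volume condition he treated compact surfaces, where the Podle\'s sphere also appears. Boucetta and Saassai \cite{bs} gave a local criterion for such a structure to come from an $r$-matrix. In Lorentzian signature neither compactness nor positivity is available, and the results known to us start from an assumed symmetry. Black holes have been deformed by twists along Killing fields \cite{ss,os}. Beggs and Majid \cite{bm} and Fritz and Majid \cite{fm} showed that a rotation-invariant Poisson structure on a spherically symmetric space-time leads to a non-associative calculus.

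Our starting point is that the limiting curvature is always quadratic in suitable flat coordinates. A model for this is Madore's frame formalism, where the momenta obey quadratic relations \cite{mad}; in the symplectic case the Poisson tensor itself is known to be quadratic \cite{ch,haw2}. The statement proved here needs no frame, no metric and no assumption on the rank of the Poisson tensor. We then confront it with the field of a mass. A polynomial which decays must vanish, and the law $m/r^3$ is incompatible with degree two unless $r$ is constant. These two facts take the place of compactness.

Section 2 contains the definitions. In Section 3 we prove that the curvature is quadratic (Theorem 3.2). Section 4 deals with deformations of Moyal type at infinity, for which the metric need not be central and the system may radiate; only Minkowski space survives (Theorem 4.3). The equations satisfied by a central metric are derived in Section 5. In Section 6 we solve them near infinity for a non-radiating system (Theorem 6.6) and everywhere for the Kerr metric (Theorem 6.7). Section 7 summarizes the results and their limits.

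\section{Deformations and their linear connections}

Let $M$ be a connected manifold and $\Omega(M)$ its algebra of complex differential forms.

\stm{Definition 2.1}{A deformation of $M$ is a structure of differential graded algebra over $\mathbb C[[\hbar]]$ on $\Omega=\Omega(M)[[\hbar]]$, whose product and differential reduce modulo $\hbar$ to the usual ones.}

We write $\cA=\Omega^0$ and denote the product of forms by $\wedge$. Tensor products of bimodules are taken over $\cA$. Reduction modulo $\hbar$ is called the limit, and an object and its limit are often denoted by the same letter. Since idempotents lift, each $\Omega^k$ is finitely generated and projective on either side, and $\Omega^1$ is generated by the $da$. Hence a tensor product $E$ of these bimodules has no $\hbar$-torsion, and its limit consists of the sections of the corresponding tensor bundle. The limit of a left-linear map is a bundle map.

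For $a,b\in\cA$ and $e\in E$ put
\begin{equation}
[a,b]=i\hbar\,\pi(da,db)+O(\hbar^2),\qquad [a,e]=i\hbar\,D_{da}e+O(\hbar^2).
\end{equation}
Then $\pi$ is a Poisson tensor and $D$ is a contravariant connection \cite{haw1}: $D_\alpha$ is linear over functions in the 1-form $\alpha$, and it is a derivation of the tensor algebra which acts on functions as the vector field $\pi(\alpha,\cdot)$. The Jacobi identity and the Leibniz rule give
\begin{equation}\label{flat}
[D_{da},D_{db}]=D_{d\pi(da,db)},\qquad D_{da}db-D_{db}da=d\pi(da,db),
\end{equation}
so $D$ is flat and torsion-free. {\it We always suppose that $\pi$ and $D$ are real.} This is so whenever $\Omega$ has an involution which fixes $\hbar$ and reduces to complex conjugation.

In local coordinates write $D_{dx^i}dx^j=\Gamma^{ij}_k\,dx^k$. A {\it $D$-geodesic} is a curve $x(s)$, together with a covector $\alpha(s)$ along it, such that
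\begin{equation}\label{geo}
\dot x^j=\pi^{ij}\alpha_i,\qquad \dot\alpha_k=-\Gamma^{ij}_k\alpha_i\alpha_j .
\end{equation}
A covector $e(s)$ is parallel along it if $\dot e_k=-\Gamma^{ij}_k\alpha_ie_j$. In a parallel frame, the $k$-th derivative with respect to $s$ of the components of a tensor field $T$ is $(D^kT)(\alpha,\dots,\alpha)$. By (\ref{flat}), $D^kT$ is symmetric in its $k$ new arguments.

\stm{Definition 2.2}{A tensor field $T$ has degree $\le d$ if $D^{d+1}T=0$. Equivalently, its components in a parallel frame are polynomials in $s$ of degree $\le d$ along every $D$-geodesic. It is called parallel if $DT=0$. A parallel function is called a Casimir.}

The word parallel will refer to $D$ unless another connection is named.

\stm{Definition 2.3}{A linear connection \cite{mou,gmmm} is a $\mathbb C[[\hbar]]$-linear map $\nabla:\Omega^1\to\Omega^1\otimes\Omega^1$ such that
\begin{equation}
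\nabla(a\omega)=da\otimes\omega+a\nabla\omega,\qquad
\nabla(\omega a)=\sigma(\omega\otimes da)+(\nabla\omega)a
\end{equation}
for a bimodule map $\sigma$ of $\Omega^1\otimes\Omega^1$. It is torsion-free if $\wedge\nabla=d$.}

In the limit $\sigma$ is the flip and $\nabla$ is an ordinary connection. A linear connection extends to $\Omega^1\otimes\Omega^1$ by
$\nabla_\otimes(\omega\otimes\alpha)=\nabla\omega\otimes\alpha+\sigma_{12}(\omega\otimes\nabla\alpha)$. Its curvature is the left-linear map
\begin{equation}
R=\nabla'\circ\nabla,\qquad \nabla'(\alpha\otimes\omega)=d\alpha\otimes\omega-\alpha\wedge\nabla\omega .
\end{equation}

\stm{Definition 2.4}{A deformation of a space-time $(M,g)$ is a deformation of $M$ together with a torsion-free linear connection whose limit is the Levi-Civita connection of $g$. It is called central if $g$ is the limit of an element of $\Omega^1\otimes\Omega^1$ which commutes with $\cA$.}

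\rems

1- If a torsion-free linear connection is compatible, in the sense of \cite{gmmm}, with a metric whose limit is $g$, then it defines a deformation of $(M,g)$.

2- A metric whose inverse is a bimodule map is necessarily central \cite{bmbook}. For a central deformation $Dg=0$.

\section{The curvature in the commutative limit}

Throughout this section $\nabla$ is a torsion-free linear connection on a deformation of $M$. For a $\mathbb C[[\hbar]]$-linear map $\phi:E\to E'$ between tensor bimodules put
$$(\delta_a\phi)(e)=\phi(ea)-\phi(e)a .$$
We say that $\phi$ is {\it of first order} if $(\delta_a\phi)(e)=\psi(e\otimes da)$ for some bimodule map $\psi$. This property is preserved by sums and by composition with bimodule maps on either side. The maps $\nabla$, $\nabla_\otimes$ and $\nabla'$ are of first order, with $\psi$ equal respectively to
$$\sigma,\qquad \sigma_{12}\sigma_{23},\qquad \tau=-\wedge_{12}\sigma_{23}.$$

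\stm{Lemma 3.1}{The limit of a left-linear map of first order has degree $\le1$.}

\pf For a left-linear map $\phi$ one has
\begin{equation}\label{delta}
(\delta_a\phi)(e)=[a,\phi(e)]-\phi([a,e])=i\hbar\,(D_{da}\phi)(e)+O(\hbar^2).
\end{equation}
In particular the limit of a bimodule map is parallel. If $\phi$ is of first order, (\ref{delta}) shows that $\psi/i\hbar$ is a bimodule map whose limit is $D\phi$. Therefore $D^2\phi=0$. \fin

\stm{Theorem 3.2}{The curvature of the limit of a torsion-free linear connection has degree $\le2$:
$$D^3R=0.$$}

\pf From the definitions,
\begin{align}
(\delta_aR)(\omega)&=\tau(\nabla\omega\otimes da)+\nabla'\sigma(\omega\otimes da)\nonumber\\
&=\Phi(\omega\otimes da)+\Psi(\omega\otimes\nabla da),\label{dR}
\end{align}
where
$$\Phi=\tau\nabla_\otimes+\nabla'\sigma,\qquad \Psi=-\tau\sigma_{12}.$$
The map $\Phi$ is of first order. It is also left-linear, because for $b\in\cA$ and $e\in\Omega^1\otimes\Omega^1$
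$$\Phi(be)-b\,\Phi(e)=\tau(db\otimes e)+db\wedge\sigma(e)=0 .$$
The map $\Psi$ is a bimodule map, with limit $\omega\otimes\alpha\otimes\alpha'\mapsto(\alpha\wedge\alpha')\otimes\omega$.

Let $K\subset\Omega^1\otimes\Omega^1$ be the kernel of $\wedge$. As $\Omega^2$ is projective, $K$ is a direct summand on either side, and its limit consists of the symmetric tensors. Thus the restriction of $\Psi$ to $\Omega^1\otimes K$ is of the form $\hbar\Psi_1$. Since there is no torsion, $\nabla da\in K$. By (\ref{delta}) and (\ref{dR}) it follows that $\Phi=\hbar\Phi_1$, and that in the limit
$$i\,(D_{da}R)(\omega)=\Phi_1(\omega\otimes da)+\Psi_1(\omega\otimes\nabla da).$$
At a given point we may prescribe $da$ and take $\nabla da=0$. The limit of $\Phi_1$ is therefore $iDR$. Now $\Phi_1$ is again left-linear and of first order, since the bimodule map attached to $\Phi$ is divisible by $\hbar$. Lemma 3.1 gives $D^2(DR)=0$. \fin

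\rems

1- No metric has been used. The Theorem constrains every torsion-free linear connection on a calculus of classical dimension, whether or not it is covariant under a quantum group.

2- The curvature is in general not right-linear. By (\ref{delta}), $DR$ measures this defect to first order.

\section{Deformations of Moyal type at infinity}

Let $(t,{\bf x})$ be coordinates on $\mathbb R\times\mathbb R^{n-1}$ and let $r=|{\bf x}|$. We suppose that $M$ contains a neighbourhood of spatial infinity
$${\cal C}=\{\,r>r_0,\ |t|<\epsilon r\,\}.$$

\stm{Definition 4.1}{A deformation is of Moyal type at infinity if, as $r\to\infty$ in $\cal C$, the components $\pi^{ij}$ tend to a constant matrix $\theta^{ij}\neq0$ and $\Gamma^{ij}_k=O(r^{-1-\delta})$ for some $\delta>0$.}

In other words, the relations $[x^i,x^j]=i\hbar\theta^{ij}$ and $[x^i,dx^j]=0$ hold asymptotically, to first order in $\hbar$. For a central deformation of an asymptotically Minkowskian metric, the condition on $\Gamma$ follows if $\partial\pi$ and $\partial g$ are $O(r^{-1-\delta})$; see (\ref{T}) below.

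\stm{Proposition 4.2}{Consider a torsion-free linear connection on a deformation of Moyal type at infinity. If the components of the limiting curvature tend to zero as $r\to\infty$ in $\cal C$, then for some $r_1$ they vanish identically on $\{r\ge r_1,\ |t|\le\epsilon r/2\}$.}

\pf The image of $\theta$ has dimension at least two. It therefore contains a unit vector $v=\theta(\alpha_0,\cdot)$ with no time component. Take a point with $r\geq r_1$ and $|t|\le\epsilon r/2$, and change the sign of $\alpha_0$ if necessary so that ${\bf x}\cdot v\ge0$. Consider the $D$-geodesic which starts at this point with $\alpha(0)=\alpha_0$.

Put $\kappa=\min(1/5,\epsilon/2)$. As long as the velocity differs from $v$ by at most $\kappa$, we have
$$r(s)\ge\sqrt{r(0)^2+s^2}-\kappa s\ge\tfrac35\,(r(0)+s),\qquad |t(s)|\le\tfrac56\,\epsilon\, r(s).$$
For large $r_1$ the curve then stays in $\cal C$, and $\int|\Gamma|\,ds=O(r_1^{-\delta})$. By (\ref{geo}), $\alpha(s)$ and any parallel frame remain arbitrarily close to their initial values if $r_1$ is large enough. The velocity then differs from $v$ by at most $\kappa/2$. By continuity, the $D$-geodesic exists for all $s\ge0$ and obeys these estimates.

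The components of $R$ in the parallel frame thus tend to zero as $s\to\infty$. They are polynomials by Theorem 3.2, so they vanish at $s=0$. \fin

By an {\it isolated system} we mean a four-dimensional space-time with a complete initial data set $(h,k)$ to which the positive energy theorem applies. The data obey the dominant energy condition and are asymptotically flat of some order $\delta'>1/2$; in particular $k=O(r^{-1-\delta'})$. We suppose that one end of the data is the slice $t=0$ of a region $\cal C$ in which the space-time curvature tends to zero. The positive energy theorem states that the ADM energy of the end is non-negative, and that it vanishes only if the data are those of a slice of Minkowski space \cite{sy,wit,bc}.

\stm{Theorem 4.3}{If an isolated system has a deformation of Moyal type at infinity, then its initial data are those of a slice of Minkowski space.}

\pf By Proposition 4.2 the space-time curvature vanishes on the slice for large $r$. By the Gauss equation, the Einstein tensor $G^h$ of $h$ is $O(|k|^2)=O(r^{-2-2\delta'})$. The ADM energy equals a constant times $\lim\oint G^h({\bf x},\nu)$, the integral being taken over large spheres with unit normal $\nu$ \cite{mt}. This integral is $O(r^{1-2\delta'})$, so the energy is zero. \fin

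\section{Central metrics}

We now derive the equations satisfied by a central deformation. The signature of $g$ plays no role in this section.

Identify vectors with covectors by means of $g=\la\ ,\ \ra$. Tensors are regarded as equivariant functions on the bundle $F$ of orthonormal frames, built on a fixed space $V$. Let $H_v$, $v\in V$, be the standard horizontal vector fields on $F$ and $E_B$, $B\in\mathfrak{so}(V)$, the fundamental ones. Then $H_vT=\nabla_vT$, $E_BT=-B\cdot T$ and
\begin{equation}
[E_B,H_v]=H_{Bv},\qquad [H_v,H_w]=-E_{R(v,w)} .
\end{equation}
Subscripts are allowed to be functions on $F$. We write $R(v,w;y,z)=\la R(v,w)y,z\ra$, and similarly for other $\mathfrak{so}(V)$-valued tensors. The first Bianchi identity will be used in the form
\begin{equation}\label{bi}
R(u,v;x,w)-R(u,w;x,v)=R(u,x;v,w).
\end{equation}
We shall also use several times the following elementary fact:
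\begin{quote}
$(*)$ a tensor which is symmetric in two arguments, and antisymmetric in one of these and a third, is zero.
\end{quote}

Let $\pi$ be, for the moment, an arbitrary bivector field, and put $\la px,y\ra=\pi(x,y)$. It has a unique torsion-free contravariant connection with $Dg=0$. This is $D_x=\nabla_{px}+A_x$, where $A_x\in\mathfrak{so}(V)$ is determined by
\begin{equation}\label{T}
\la A_xy-A_yx,w\ra=(\nabla_w\pi)(x,y).
\end{equation}
The vector fields $X_x=H_{px}-E_{A_x}$ on $F$ satisfy $X_xT=D_xT$ and $[E_B,X_x]=X_{Bx}$. Their integral curves are the $D$-geodesics with their parallel frames. From (\ref{T}) one finds
\begin{equation}\label{Y}
Y_{x,v}:=[X_x,H_v]=H_{a(x,v)}+E_{B(x,v)},
\end{equation}
where
$$\la a(x,v),y\ra=\la A_yx,v\ra,\qquad B(x,v)=(\nabla_vA)_x-R(px,v).$$
Write $B=\beta+\varrho$, with $\beta(x,v)$ symmetric and $\varrho(x,v)$ antisymmetric in $x,v$. Define
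\begin{align*}
S(x,y;v,w)&=\la S(x,y)v,w\ra=B(x,v;y,w)+B(y,w;x,v),\\
C(u;x,v;y,z)&=(\nabla_uB)(x,v;y,z)-R(u,a(x,v);y,z)+R(u,a(y,z);x,v).
\end{align*}
All these objects depend linearly on $\pi$.

\stm{Proposition 5.1}{For any bivector field the following hold.

1- $S$ is symmetric in $x,y$ and in $v,w$, and changes sign when these two pairs are exchanged. Moreover
$$\varrho(x,v;y,w)=-\varrho(y,w;x,v),\qquad 2\beta(x,v;y,w)=S(x,y;v,w)-S(x,w;v,y),$$
and the cyclic sum of $\beta$ over its last three arguments vanishes.

2- $C(v;x,w;y,z)-C(w;x,v;y,z)=-(D_xR)(v,w;y,z)$.

3- Along a geodesic of $g$ with velocity $v$, the vector $\xi=pv$ satisfies
\begin{equation}\label{jac}
\xi''+R(\xi,v)v=-\beta(v,v)v .
\end{equation}
If $\beta(v,v)v=0$ for all $v$, then $\beta=0$.}

\pf Consider the Jacobi identity $[X_x,[H_v,H_w]]=[Y_{x,v},H_w]-[Y_{x,w},H_v]$. Its terms are
\begin{align*}
[X_x,[H_v,H_w]]&=-E_{(D_xR)(v,w)}+X_{R(v,w)x},\\
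[Y_{x,v},H_w]&=H_{B(x,v)w-(\nabla_wa)(x,v)}-E_{R(a(x,v),w)+(\nabla_wB)(x,v)} .
\end{align*}
We have $\la(\nabla_wa)(x,v),y\ra=B(y,w;x,v)+R(py,w;x,v)$. In the horizontal part of the identity the curvature terms cancel by (\ref{bi}), and what remains is $S(x,y;v,w)=S(y,x;v,w)$. By its definition $S(x,y;v,w)=S(y,x;w,v)$, so $S$ is also symmetric in $v,w$.

Next, $S(x,y;x,y)=0$. Polarizing this shows that $S(x,y;v,w)+S(v,w;x,y)$ is antisymmetric in $y,w$, so it vanishes by $(*)$. This sum equals $2\varrho(x,v;y,w)+2\varrho(y,w;x,v)$. The formula for $\beta$ follows, and it implies the cyclic identity. This proves point 1.

The vertical part of the Jacobi identity reads
\begin{align*}
(\nabla_vB)(x,w)-(\nabla_wB)(x,v)={}&-(D_xR)(v,w)-A_{R(v,w)x}\\
&+R(a(x,v),w)-R(a(x,w),v).
\end{align*}
Insert it in the left-hand side of point 2. The terms in $a(x,v)$ and $a(x,w)$ cancel. Those in $a(y,z)$ cancel $\la A_{R(v,w)x}y,z\ra=R(v,w;x,a(y,z))$ by (\ref{bi}). This proves point 2.

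By (\ref{T}), $\xi'=-A_vv$, and a second differentiation gives (\ref{jac}). Finally $\beta(v,v;v,y)=S(v,v;v,y)$. If this vanishes identically, then $2S(v,x;v,y)+S(v,v;x,y)=0$. The first term is antisymmetric in $x,y$ and the second is symmetric. Hence $S=0$ and $\beta=0$. \fin

\stm{Corollary 5.2}{If $DR=0$, the tensor $G(u;x,v;y,z)=(\nabla_u\beta)(x,v;y,z)$ satisfies
\begin{equation}\label{G}
G(v;u,x;y,z)-G(x;u,v;y,z)+G(z;u,y;x,v)-G(y;u,z;x,v)=0 .
\end{equation}
If in addition $\beta=0$, then $C=0$.}

\pf By point 2 above, $C(u;x,v;y,z)$ is symmetric in $u,v$. The difference $C-G$ is antisymmetric in $x,v$. Applying $(*)$ we obtain
$$(C-G)(u;x,v;y,z)=G(v;u,x;y,z)-G(x;u,v;y,z).$$
By point 1, $C-G$ changes sign when $(x,v)$ and $(y,z)$ are exchanged. This gives (\ref{G}). \fin

The next Proposition uses Kostant's description of Killing fields by a connection \cite{kos}. A related local statement, with different hypotheses, is proved in \cite{bs}.

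\stm{Proposition 5.3}{Let $M$ be simply connected and let $\pi$ be a bivector field with $\beta=0$, $DR=0$ and $D\nabla R=0$. Then there are Killing fields $\xi_a$ and a constant antisymmetric matrix $\rho^{ab}$ such that
\begin{equation}\label{rmat}
\pi=\rho^{ab}\,\xi_a\otimes\xi_b,\qquad D_\alpha=\rho^{ab}\,\alpha(\xi_a)\,L_{\xi_b}.
\end{equation}
If the $\xi_a$ are lifted to $F$, the components of $\rho=\rho^{ab}\xi_a\otimes\xi_b$ in the frame $(H,E)$ are given by $\pi$, $A$ and $B$. If $D$ is flat, $\rho$ satisfies the classical Yang--Baxter equation.}

\pf Let $\vartheta$ be the solder form and $\varpi$ the connection form on $F$. Put $\vartheta_x=\la\vartheta,x\ra$ and $\varpi_{x,v}=\la\varpi x,v\ra$. Then
\begin{equation}\label{lie}
L_{H_u}\vartheta_x=-\varpi_{x,u},\qquad L_{H_u}\varpi_{x,v}=\vartheta_{R(x,v)u}.
\end{equation}
Since $B=\varrho$, the formulas $\rho(\vartheta_x,\cdot)=X_x$ and $\rho(\varpi_{x,v},\cdot)=Y_{x,v}$ define a bivector field $\rho$ on $F$, invariant under the structure group. By (\ref{Y}) and (\ref{lie}),
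$$(L_{H_u}\rho)(\vartheta_x,\cdot)=0,\qquad (L_{H_u}\rho)(\varpi_{x,v},\varpi_{y,z})=C(u;x,v;y,z).$$
By Corollary 5.2, $L_{H_u}\rho=0$.

Invariant vector fields $W$ on $F$ are the sections of a vector bundle on $M$, and $W\mapsto[H_u,W]$ is a connection on this bundle. Its covariantly constant sections are the lifts of Killing fields. Its curvature sends $W$ to $E_{(WR)(u,v)}$. We have just shown that $\rho$ is covariantly constant, so its image is a subbundle preserved by the connection. This image is spanned by the $X_x$ and the $Y_{x,v}$, which annihilate $R$ by hypothesis. The subbundle is therefore flat. It is spanned by Killing fields, and in terms of these $\rho$ has constant coefficients. This gives (\ref{rmat}).

Let $Z=[\rho_{12},\rho_{13}]+[\rho_{12},\rho_{23}]+[\rho_{13},\rho_{23}]$, regarded as a trivector field on $F$. The $\xi_a$ preserve $\vartheta$, so $[X_x,X_y]=Z(\vartheta_x,\vartheta_y,\cdot)$. Suppose that this vanishes. Since $L_{H_v}Z=0$, (\ref{lie}) shows that $Z(\varpi_{x,v},\vartheta_y,\cdot)$ is symmetric in $x,y$, hence zero by $(*)$. One more derivative gives $Z(\varpi_{x,v},\varpi_{y,w},\cdot)=0$. Thus $Z=0$. \fin

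We return to deformations, and use the linear connection a second time.

\stm{Proposition 5.4}{For a central deformation of $(M,g)$,
\begin{equation}\label{XY}
[X_x,X_y]=0,\qquad [X_y,Y_{x,v}]=-X_{S(x,y)v},\qquad DS=0 .
\end{equation}}

\pf The first equation expresses the flatness of $D$. Its vertical part is $(D_xA)_y=B(x,py)-A_{A_yx}$. From this we get
$$\la(D_ya)(x,v)+a(y,a(x,v)),w\ra=B(y,pw;x,v).$$
Now
$$[X_y,Y_{x,v}]=H_{(D_ya)(x,v)}+Y_{y,a(x,v)}+E_{(D_yB)(x,v)}-X_{B(x,v)y}.$$
Define a vector $b$ by $\la b,w\ra=B(y,w;x,v)$. The horizontal parts of the first two terms add up to $H_{-pb}=-X_b-E_{A_b}$, and $b+B(x,v)y=S(x,y)v$. Therefore
\begin{equation}\label{Q}
[X_y,Y_{x,v}]=-X_{S(x,y)v}+E_{Q(y,x,v)},
\end{equation}
where
$$Q(y,x,v;z,w)=(D_yB)(x,v;z,w)+B(y,a(x,v);z,w)-B(y,a(z,w);x,v).$$
Since $Q(y,x,v;z,w)+Q(y,z,w;x,v)=(D_yS)(x,z;v,w)$, it only remains to prove that $Q=0$.

For 1-forms $\alpha,\omega$ let $\{\alpha,\omega\}$ be the limit of $(\alpha\otimes\omega-\sigma(\omega\otimes\alpha))/i\hbar$. The two Leibniz rules and the bilinearity of $\sigma$ give, for any function $f$,
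\begin{gather}
\{df,\omega\}=\nabla D_{df}\omega-D_{df}\nabla\omega,\qquad
\{f\alpha,\omega\}=f\{\alpha,\omega\}+\alpha\otimes D_{df}\omega,\label{br1}\\
D_{df}\{\alpha,\omega\}=\{D_{df}\alpha,\omega\}+\{\alpha,D_{df}\omega\}.\label{br2}
\end{gather}
Choose an orthonormal basis $e_l$ of $V$, and let repeated indices be contracted with the metric. By (\ref{br1}), $\{\alpha,\omega\}=e_l\otimes L^l_\alpha\omega$, where
$$L^l_\alpha=(H_m\alpha_l)X_m-\alpha_mY_{m,l}.$$
Put $\gamma=df$. Equation (\ref{br2}) says that $[\gamma_kX_k,L^l_\alpha]-L^l_{D_\gamma\alpha}$ annihilates all 1-forms. At a point where $\nabla\alpha=\nabla\gamma=0$, this operator is
$$\gamma_k(Y_{k,m}\alpha_l)X_m+\alpha_m(Y_{m,l}\gamma_k)X_k-\gamma_k\alpha_m[X_k,Y_{m,l}].$$
At such a point $Y_{k,m}$ acts on $\alpha$ and $\gamma$ as $-B(e_k,e_m)$. The first two terms therefore add up to $-X_{S(\alpha,\gamma)e_l}$. By (\ref{Q}) the whole operator is $-E_{Q(\gamma,\alpha,e_l)}$. The values of $\alpha$ and $\gamma$ at the point are arbitrary, so $Q=0$. \fin

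\stm{Corollary 5.5}{For a central deformation, if $T$ has degree $\le d$ then $\nabla T$ has degree $\le d+1$. If $T$ and $\nabla T$ are parallel, then $\beta(x,v)\cdot T=0$.}

\pf By (\ref{XY}),
$$X_x^kH_vT=H_vX_x^kT+k\,Y_{x,v}X_x^{k-1}T-\tbinom k2X_{S(x,x)v}X_x^{k-2}T,$$
and this vanishes for $k=d+2$. If $T$ and $\nabla T$ are parallel then $Y_{x,v}T=0$. The part of this equation which is symmetric in $x,v$ is $E_{\beta(x,v)}T=0$. \fin

\section{Determination of $\pi$ for an isolated system}

From now on $M$ is four-dimensional and Lorentzian, and the deformation is central. Let $\eta$ be the Minkowski metric and $R^m$ the curvature of the linearized Schwarzschild field of mass $m$. In the frame $(\partial_t,\partial_r,e_\theta,e_\varphi)$, its sectional curvatures are $2m/r^3$ for the planes $tr$ and $\theta\varphi$, and $-m/r^3$ for the other four planes.

\stm{Definition 6.1}{Let $\cE=\mathbb R\times\{r>r_0\}$. A tensor field on $\cE$ is tame if its Cartesian components and each of their derivatives are bounded on every shell $\mathbb R\times\{r_1\le r\le r_2\}$. We call $(\cE,g)$ a non-radiating end of mass $m$ if $g$ is tame and if, as $r\to\infty$, uniformly in $t$,
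\begin{equation}\label{as}
g-\eta=o(1),\qquad R-R^m=o(r^{-3}),\qquad \nabla R-\partial R^m=o(r^{-4}).
\end{equation}}

Stationary asymptotically flat vacuum fields have this form \cite{bsi}. We assume neither a symmetry nor a field equation. {\it The mass is supposed to be non-zero.} The first step needs no hypothesis on $\pi$.

\stm{Lemma 6.2}{For each $\kappa>0$ there is an $r_1$ such that $|\log(r(s)/r(0))|<\kappa$ along every $D$-geodesic in $\cE$ with $r(0)\ge r_1$.}

\pf Let $I_1$ and $I_2$ be the traces of the square and of the cube of $R$, acting on 2-forms, and let $I_3=\la dI_1,dI_1\ra$. By Theorem 3.2 and Corollary 5.5, these functions have degrees at most $4$, $6$ and $10$. By (\ref{as}) they are asymptotic to non-zero constant multiples of $r^{-6}$, $r^{-9}$ and $r^{-14}$.

Suppose that the statement is false. After rescaling $\alpha$ we obtain $D$-geodesics defined on $[0,1]$, with $r(0)\to\infty$, on which $|\log(r(s)/r(0))|$ first reaches $\kappa$ at $s=1$. The polynomials $I_k(s)/I_k(0)$ have bounded degree and are uniformly bounded on $[0,1]$, so they converge along a subsequence. Then $r(0)/r(s)$ converges uniformly to a positive non-constant function $w(s)$. The functions $w^6$, $w^9$ and $w^{14}$ are polynomials, and $w^6$ has degree at most $4$. Thus $w=w^6w^9/w^{14}$ is rational, and so it is a polynomial of degree at most $4/6$. It is therefore constant, a contradiction. \fin

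The proof uses (\ref{as}) only along the curve. It therefore also gives information about radiating systems, for which (\ref{as}) holds near spatial infinity.

\stm{Corollary 6.3}{Suppose only that (\ref{as}) holds in the region $\cal C$ of Section 4, with $m\ne0$ and $\partial g=o(1/r)$. Suppose that, for some $d$, the functions $\lambda^{-d}\pi^{ij}(\lambda x)$ converge as $\lambda\to\infty$ to a smooth bivector field $\pi_\infty$, locally uniformly in the cone $|t|<\epsilon r$ and together with their first derivatives. Then $\pi_\infty(dr,\cdot)=0$.}

\pf Rescale $x$ by $\lambda$ and $\alpha$ by $\lambda^{1-d}$. By (\ref{T}), the equations (\ref{geo}) converge to those of $(\eta,\pi_\infty)$, and so do their solutions. By Lemma 6.2, $r$ is constant on the limiting solutions. \fin

\stm{Lemma 6.4}{If $f$ and $\la df,df\ra$ are Casimirs, then $df$ is parallel.}

\pf By (\ref{flat}), $D_xdf=A_{df}x$. By Corollary 5.5, $D^2df=0$. Hence
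$$0=X_x^2\la df,df\ra=2\la A_{df}x,A_{df}x\ra .$$
The image of $A_{df}$ is totally null, so in Lorentzian signature it has dimension at most one. An element of $\mathfrak{so}(V)$ has even rank, so $A_{df}=0$. \fin

For large $r$ let $\tilde r$ be the multiple of $I_1^{-1/6}$ which is asymptotic to $r$. By (\ref{as}), $d\tilde r-dr\to0$. Let $\bn$ be the unit vector in the direction of $d\tilde r$, and put $\cT x=R(x,\bn)\bn$. The operator $\cT$ is self-adjoint and annihilates $\bn$. It has a simple eigenvalue asymptotic to $2m/r^3$, with a unit timelike eigenvector $\bu$ tending to $\partial_t$.

Let $V_0$ be the span of $\bu$ and $\bn$, and let $V_1=V_0^\perp$. On $V_1$ the operator $\cT$ is asymptotic to $-m/r^3$. We denote by $J$ the rotation by a right angle in $V_1$, extended by zero on $V_0$, and by $x_1$ the component of a vector $x$ in $V_1$. Finally, $\cE'$ is the part of the end where $\tilde r$ exceeds a sufficiently large constant. It is diffeomorphic to $\mathbb R^2\times S^2$, and $\bu$ and $\bn$ are tame on it.

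\stm{Proposition 6.5}{Let $\pi$ be tame. Then the $D$-geodesics in $\cE'$ are complete, and $\tilde r$, $\bn$ and $\bu$ are parallel. Every tame tensor field $T$ of finite degree on $\cE'$ is parallel, together with all its covariant derivatives, and it satisfies $\beta(x,v)\cdot T=0$.}

\pf By Lemma 6.2, a $D$-geodesic which starts in $\cE'$ stays in a shell. Let $e_0$ be the timelike vector of a parallel orthonormal frame along it. Write $e_0=\chi\bu+\chi'\bn+w$, with $w\in V_1$. Then
$$\la\cT e_0,e_0\ra=-\frac m{r^3}\,\big(2\chi^2+|w|^2\big)\big(1+o(1)\big),$$
so that, on the shell,
\begin{equation}\label{boost}
\chi^2\le{\rm const}\cdot|\la\cT e_0,e_0\ra| .
\end{equation}
The components of $R$ and $dI_1$ in the parallel frame are polynomials in $s$, and $I_3$ is bounded away from zero on the shell. Hence $\cT$, and with it $\chi$, is bounded on finite intervals. On such an interval the frame has bounded Cartesian components. The velocity is then bounded too, because $\pi$ is tame. The solution stays in a compact subset of $F$, and it is therefore complete.

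The polynomials $I_1$ and $I_3$ are now bounded on the whole real line, hence constant. So $\tilde r$ is a Casimir, and $\bn$ is parallel by Lemma 6.4. Consequently $\cT$ has degree $\le2$.

The traces of the powers of $\cT$ are bounded polynomials, so its eigenvalues are constant along the $D$-geodesic. The projection onto $\bu$ is then a fixed polynomial in $\cT$, and $\bu\otimes\bu$ is a polynomial in $s$. By (\ref{boost}) its degree is at most two. A symmetric polynomial matrix of rank one can be written $q(s)\,v(s)\otimes v(s)$, with $q$ and $v$ polynomial. Taking the trace shows that $q$ and $\la v,v\ra$ are constant, so $v=v_0+sv_1$. The vector $v_1$ is null and orthogonal to the timelike vector $v_0$. Hence $v_1=0$, and $\bu$ is parallel.

It follows that $\chi$ is constant, and that parallel frames have bounded Cartesian components for all $s$. The components of a tame tensor of finite degree are thus bounded polynomials, and so they are constant. The remaining assertions follow from Corollary 5.5. \fin

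On the unit sphere, with height function $z$ and longitude $\varphi$, the Poisson tensor of the standard Podle\'s sphere \cite{pod,haw2} is
$$\pi_S=(1-z)\,\partial_z\wedge\partial_\varphi .$$

\stm{Theorem 6.6}{Consider a central deformation of a non-radiating end of non-zero mass, with tame Poisson tensor $\pi$. Then one of the following holds on $\cE'$.

1- $\pi=\xi\wedge\zeta$, where $\xi$ and $\zeta$ are commuting Killing fields. This includes the case $\pi=0$.

2- The metric is spherically symmetric: $\cE'=\Sigma\times S^2$ and $g=g_\Sigma+f^2\bar g$, where $f$ is a function on the surface $\Sigma$ and $\bar g$ is the unit round metric. For a suitable choice of axis,
$$\pi=k\,\pi_S+\xi\wedge\partial_\varphi ,$$
where $k\neq0$ is a constant and $\xi$ is a Killing field of $\Sigma$, possibly zero, which preserves $f$.}

\pf By Theorem 3.2 and Propositions 5.4 and 6.5, the tensors $R$, $\beta$, $\bu$ and $\bn$ are parallel. So are all their covariant derivatives, and all these tensors are annihilated by every $\beta(x,v)$.

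\medskip
{\it Step 1: the tensor $\beta$.} Since $\beta(x,v)$ annihilates $\bu$ and $\bn$, we have $\beta(x,v)=b(x,v)J$ for a symmetric form $b$. The cyclic identity of Proposition 5.1 shows that $b$ vanishes when one of its arguments is in $V_0$. As $\beta(x,v)\cdot\beta=0$, the form $b$ is invariant under $J$. Therefore
$$\beta(x,v)=c\,\la x_1,v_1\ra\,J$$
for some function $c$.

On the open set where $c\ne0$, every tame parallel tensor is invariant under the rotations of $V_1$. This applies to $dc$, which thus vanishes on $V_1$. It also applies to $\nabla\bu$ and $\nabla\bn$. Hence, for any section $v$ of $V_0$,
\begin{equation}\label{N}
(\nabla_xv)_1=N x_1,\qquad N=\lambda(v)+\mu(v)J,
\end{equation}
where $\lambda$ and $\mu$ are 1-forms which vanish on $V_1$.

Now apply (\ref{G}) with $v\in V_0$ and $u,x,y,z\in V_1$. The tensor $\beta$ vanishes whenever one of its arguments is in $V_0$. Differentiating this fact turns (\ref{G}) into
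$$dc(v)\la u,x\ra\la Jy,z\ra+\beta(u,Nx;y,z)-\beta(u,y;x,Nz)+\beta(u,z;x,Ny)=0 .$$
For a unit vector $y$ and $z=Jy$, this reduces to
$$dc(v)\la u,x\ra+2c\,\mu(v)\la u,Jx\ra=0 .$$
Thus $\mu=0$ and $dc=0$ wherever $c\ne0$. As $\cE'$ is connected, $c$ is constant.

\medskip
{\it Step 2: the case $c=0$.} Proposition 5.3 gives a solution $\rho$ of the classical Yang--Baxter equation. Its support $\ff$ is a Lie algebra of Killing fields, and $\rho^{-1}$ is a non-degenerate 2-cocycle on $\ff$ \cite{dri}. We claim that $\ff$ is abelian.

Killing fields preserve $\tilde r$, $\bn$ and $\bu$. They are therefore Killing fields of the complete Riemannian metric induced by $g+2\bu\otimes\bu$ on each level set of $\tilde r$. So $\ff$ integrates to a group of isometries. This group preserves the set of frames with $e_0=\bu$ over a given level set, and on this set $\pi$, $A$ and $B$ are bounded. By the description of the components of $\rho$ in Proposition 5.3, the adjoint orbit of $\rho$ is bounded.

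Taking Pfaffians we see that $\det{\rm Ad}=1$, so the orbit of $\rho^{-1}$ is bounded as well. The group then preserves a scalar product on the span of this orbit, and the orbit lies on a sphere. On the other hand, the orbit is contained in the affine space $\rho^{-1}+d\ff^*$, where $d$ is the Chevalley--Eilenberg differential. It is open in this space, because its tangent vectors $d\,i_\xi\rho^{-1}$, $\xi\in\ff$, fill $d\ff^*$. Hence $d\ff^*=0$, which proves the claim.

The dimension of $\ff$ is even. Its elements are tangent to the level sets of $\tilde r$, and one which vanishes at a point has derivative proportional to $J$ there. So $\dim\ff\le4$. If equality held, $\ff$ would span the tangent space of a level set and would contain a field $\xi$ with $\xi=0$ and $\nabla\xi=J$ at a point. Such a field does not commute with all of $\ff$. Thus $\dim\ff\le2$, and we are in case 1.

\medskip
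{\it Step 3: the metric when $c\ne0$.} By (\ref{N}) with $\mu=0$, the distribution $V_0$ is totally geodesic, and $V_1$ is integrable and umbilic. Choose local coordinates adapted to both. The restriction of $g$ to $V_0$ does not depend on the $V_1$-coordinates. The restriction $g_1$ to $V_1$ satisfies $\partial_wg_1=2\lambda(\partial_w)g_1$ for each $V_0$-coordinate $w$. The tensor $\nabla\lambda$ is tame and parallel, hence invariant under rotations. This implies that $\lambda(\partial_w)$ does not depend on the $V_1$-coordinates. So $g$ is locally a warped product.

The Gauss curvature of the leaves of $V_1$ is a tame Casimir. Its differential is invariant under rotations, so it is constant on each leaf. A leaf lies in a level set of $\tilde r$ and is complete, and its tangent planes are uniformly close to those of the coordinate spheres. The map ${\bf x}/r$ is therefore a covering from the leaf onto $S^2$, and the leaf is a round sphere. These spheres fibre $\cE'$ over a simply connected surface $\Sigma$, and $V_0$ is a flat connection on this bundle. Thus $\cE'=\Sigma\times S^2$ and $g=g_\Sigma+f^2\bar g$.

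\medskip
{\it Step 4: the Poisson tensor when $c\ne0$.} Let $j$ be the bivector field whose operator $p$ is $-cf^2J$. It is a constant multiple of the inverse of the area form of $\bar g$. Its contravariant connection is $D^j_x=\bar\nabla_{px}$, where $\bar\nabla$ is the Levi-Civita connection of $g_\Sigma+\bar g$. Indeed this connection is torsion-free and preserves $g$. At a given point, $D^j_x$ is the Lie derivative along the rotation field $\zeta$ with $\zeta=px$ and $\bar\nabla\zeta=0$ at that point. Hence $D^jR=0$ and $D^j\nabla R=0$.

We compute the tensor $\beta^j$ of $j$ from (\ref{jac}). Along a geodesic of $g$ with velocity $v$, the vector $f^2v_1$, and so also $pv$, is constant for $\bar\nabla$. Choose $\zeta$ as above at the initial point, with $x=v$. The difference $pv-\zeta$ vanishes there with its first derivative. Its second derivative is
$$\bar R(pv,v_1)v_1=-c\,|v_1|^2Jv_1 .$$
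Since $\zeta$ is a Jacobi field, (\ref{jac}) gives $\beta^j(v,v)v=c\,|v_1|^2Jv_1=\beta(v,v)v$.

By Proposition 5.1, the bivector field $\pi-j$ has vanishing $\beta$. Proposition 5.3 applies to it, and shows that $\pi=j+\rho$, where $\rho$ is a constant bivector in the Killing fields. These preserve $\bu$ and $\bn$. They therefore form the algebra $\mathfrak{so}(3)\oplus\mathfrak n$, where $\mathfrak n$ consists of Killing fields of $\Sigma$ which preserve $f$, are proportional to $\bu$, and are determined by their value at one point. In particular $\dim\mathfrak n\le1$. Every element of $\Lambda^2\mathfrak{so}(3)$ is decomposable, and induces on the sphere a bivector $a z\,\partial_z\wedge\partial_\varphi$ for a suitable axis. Hence
$$\pi=\phi\,\partial_z\wedge\partial_\varphi+\xi\wedge\zeta,\qquad \phi=k+az,$$
with $k=\pm c$, $\xi\in\mathfrak n$ and $\zeta\in\mathfrak{so}(3)$.

On functions and forms pulled back from $S^2$, the term $\xi\wedge\zeta$ does not contribute to $D$. There $D$ is the metric contravariant connection of $(S^2,\bar g,\phi\,\partial_z\wedge\partial_\varphi)$. Where $\phi\ne0$, the Poisson tensor carries this connection into the Levi-Civita connection of $\phi^{-2}\bar g$, as in \cite{haw2}. The Gauss curvature of this metric is
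$$\phi^2+\phi\,\bar\Delta\phi-|d\phi|^2=k^2-a^2 .$$
Flatness gives $a=\pm k$. Reversing the axis if necessary, we obtain the term $k\pi_S$. Finally, the Jacobi identity gives $\xi\wedge L_\zeta\pi_S=0$. So either $\xi=0$ or $\zeta$ is a multiple of $\partial_\varphi$, and we are in case 2. \fin

\rems

1- Case 1 is realized to all orders by the abelian twist along $\xi$ and $\zeta$. The metric and its Levi-Civita connection are invariant, so they become a central metric and a linear connection \cite{admw,bmbook}.

2- Case 2 is realized, at least for functions which are polynomial on the sphere, as follows. The Podle\'s sphere has a two-dimensional calculus, a central metric $g_S$ with $\wedge g_S=0$ and $\sigma(g_S)=g_S$, and a compatible torsion-free linear connection $\nabla^S$ \cite{maj,bmbook}. Take the tensor product with the ordinary forms on $\Sigma$. For 1-forms $\omega$ on the sphere and $\alpha$ on $\Sigma$, put
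$$\nabla\omega=\nabla^S\omega-\frac{df}f\otimes\omega-\omega\otimes\frac{df}f,\qquad
\nabla\alpha=\nabla^\Sigma\alpha+f\la df,\alpha\ra\,g_S .$$
This is a torsion-free linear connection compatible with $g_\Sigma+f^2g_S$. It may then be twisted along $\xi$ and $\partial_\varphi$. The Poisson tensor is not invariant under rotations, which is how the obstruction of \cite{bm,fm} is avoided.

3- Suppose that a stationary end of non-zero mass has, near infinity, no Killing field other than the multiples of $\partial_t$. Then every tame central deformation has $\pi=0$ on $\cE'$.

\medskip
For the Kerr metric the asymptotic argument can be replaced by an exact one, and no hypothesis on $\pi$ is needed. We use Boyer--Lindquist coordinates, with $\Delta=r^2-2mr+a^2$.

\stm{Theorem 6.7}{Let $M$ be a connected open subset of the Kerr space-time with $m\ne0$ and $a\neq0$. The Poisson tensor of any central deformation of $M$ is a constant multiple of $\partial_t\wedge\partial_\varphi$.}

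\pf Put $w=1/(r+ia\cos\theta)$. For a suitable orientation, the self-dual part of the curvature has eigenvalues $2mw^3,\,-mw^3,\,-mw^3$. By Theorem 3.2, $w^6$ and $w^9$ have degrees at most $4$ and $6$. Along a $D$-geodesic, $w^3$ is therefore a polynomial of degree at most two. By Corollary 5.5 the function
$$\la dw^6,dw^6\ra=36\,w^{14}\,(1-mw-m\bar w)$$
is also a polynomial in $s$. Dividing by $w^{15}$, we see that $(1-m\bar w)/w$ is rational in $s$. Taking the cube, we see that $m\bar w^2-\bar w$ is rational too.

A cube root of an element of $\mathbb C(s)$ has degree one or three over this field. As $\bar w$ satisfies a quadratic equation, it is rational. Its cube is a polynomial of degree at most two, so it is constant. Hence $r$ and $\cos\theta$ are Casimirs, and $\pi=h\,\partial_t\wedge\partial_\varphi$ for some function $h$.

We work on the dense open set where $\Delta$, $\sin\theta$ and ${\rm Re}\,w^3$ are non-zero. By Lemma 6.4, $dr$ and $d\theta$ are parallel. Consider the operator $R(\cdot,dr)dr$ on the plane orthogonal to $dr$ and $d\theta$. Its eigenvectors are
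$$dt-a\sin^2\theta\,d\varphi,\qquad a\,dt-(r^2+a^2)\,d\varphi,$$
and its eigenvalues are the distinct Casimirs $\la dr,dr\ra\,m\,{\rm Re}\,w^3\cdot(2,-1)$. The reflection of the plane in the first eigenvector is therefore polynomial in $s$. In a parallel frame it is given by two polynomials $P_1,P_2$ with $P_1^2\pm P_2^2=1$, and these must be constant.

The two eigendirections are thus parallel. The norms of the two forms above are Casimirs, so the forms are parallel. Their coefficients are Casimirs too, so $dt$ and $d\varphi$ are parallel. By (\ref{flat}), $d\pi(dt,d\varphi)=0$. Thus $h$ is locally constant on a dense open set. It is smooth off the axis, where $\partial_t\wedge\partial_\varphi\ne0$, so it is constant. \fin

\section{Conclusion}

The rigidity observed in \cite{gmmm} for $GL_q(n)$ has a general counterpart. On any deformation of the differential forms, the limit of a torsion-free linear connection has a curvature which is at most quadratic along the $D$-geodesics.

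For isolated systems this condition is very restrictive. A positive mass excludes commutation relations of Moyal type at infinity, whether or not the metric is central. With a central metric, a non-zero mass forces the radius to be asymptotically a Casimir. If moreover the system does not radiate and the Poisson tensor is tame, non-commutativity near infinity requires an exact symmetry: two commuting Killing fields, or spherical symmetry. The Poisson tensor then depends on finitely many constants. For a rotating black hole there is a single constant.

Our classification concerns the Poisson tensor, which for a central metric determines the commutators of functions and forms to first order in $\hbar$. We have not classified the higher orders. For radiating systems we have obtained Theorem 4.3 and Corollary 6.3, but no analogue of Theorem 6.6. We also do not know whether the Kerr metric has further deformations in which the metric is not central. Calculi with extra dimensions and non-associative calculi \cite{bm} are outside our hypotheses. The results above suggest that one of these is needed in a non-commutative theory of gravity which is to contain general isolated systems.

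\end{document}
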